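# Pooling Audiences in Finite Markets: The Cost of Multidimensional Private Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advertising platform reallocates customers from $d$ segments among $n$ merchants, who have diminishing returns and may privately know their values, click-through rates, and audiences. We determine how much surplus must be lost when pooling is voluntary and self-financing. First, an explicit index decides whether exact efficiency is possible in large finite markets. Second, when it is not, the best Bayesian mechanism loses a fraction of the gains from pooling of order $n^{-2}$ for $d=1$, $n^{-2}/\log n$ for $d=2$, and $n^{-1-d/2}$ for $d\ge3$. An exchange of several goods can therefore beat the classical $n^{-2}$ rate. Dominant-strategy mechanisms attain the three rates using, respectively, a bid-ask spread, a logarithmic tariff, and a flat fee. Third, when only segment-specific values are private and $d\ge2$, we construct an asymptotically optimal mechanism and compute the exact constant in the loss.

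## 1 Introduction

Advertising platforms create value by moving customers from the merchants who first reached them to merchants who can make better use of them. But a merchant can always keep his audience to himself, and he knows better than the platform what it is worth. Hoxha (2025) studies this problem when each merchant has a single private value per click. With a continuum of merchants, he shows that the allocation maximizing their surplus needs no subsidy.

Actual platforms have finitely many merchants, and each has many pieces of private information: what each kind of customer is worth to him, how often she clicks, and how many such customers he already has. Every merchant then moves prices, and the impossibility of Myerson and Satterthwaite (1983) may return. Can the platform still pool audiences efficiently? If not, how much must it give up, and how should it charge? These questions concern optimal mechanisms with many agents, many goods, and multidimensional types, for which explicit answers are rare.

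We answer them for large finite markets. Customers fall into $d$ segments, and each of $n$ merchants may buy in some segments while selling in others. Payoffs are quasilinear and strongly concave, and types have any finite dimension. Nothing in the analysis is specific to advertising, so the results apply to any exchange economy with these features.

Our first result determines when efficiency is possible. Call a type *content* if he would keep his own audience at competitive prices. A content merchant gains from the platform only because prices fluctuate, and an entry fee can collect no more than this option value. Both the total of these fees and the deficit of the Vickrey mechanism have finite limits, whose difference $\kappa$ we compute. With ex ante identical merchants, $\kappa$ is negative exactly when every content type is more price sensitive than the average merchant. Efficiency is possible in all large markets if $\kappa<0$ and in none if $\kappa>0$.

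Our main result gives the exact order of the unavoidable loss when $\kappa>0$.

| Segments | Fraction of gains lost | A charge that attains this order |
|---|---|---|
| $d=1$ | $n^{-2}$ | bid-ask spread |
| $d=2$ | $n^{-2}/\log n$ | logarithmic tariff |
| $d\ge3$ | $n^{-1-d/2}$ | flat fee for trading |

The lower bounds hold for all Bayesian mechanisms with interim participation. The upper bounds use dominant strategies and ex post participation.

To see why dimension matters, note that the platform must raise an amount $\varepsilon$ of order $1/n$ per merchant. A spread distorts every trade, at a cost of order $\varepsilon^2$. A flat fee deters only merchants whose gains are below $\varepsilon$. Their marginal values must lie within order $\sqrt\varepsilon$ of prices in all $d$ segments at once, so the fee costs order $\varepsilon^{1+d/2}$. It follows that one market for all segments can do much better than $d$ separate markets, even when preferences are additive across segments.

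Our third result solves the design problem to first order when only values are private and $d\ge2$. The optimal mechanism shrinks each merchant's expected efficient trade by an explicit factor. A small group of merchants keep their baseline on average and earn essentially no rent, as in Hoxha's exchange market. Almost everyone else trades nearly efficiently and bears a nearly flat charge. The loss is $2d/(d+2)$ times the budget shortfall times the share of merchants in the exchange market.

**Technical Contributions.** We view every mechanism as the Vickrey mechanism plus an implicit tax on types. Participation keeps the tax low near content types, the budget keeps its mean high, and the efficiency loss controls its squared gradient. The loss is therefore at least the capacity, in the sense of potential theory, of a small neighborhood of the content types. For the exact constant, we obtain incentive compatibility by composing the Vickrey payoff with a convex function of one variable, and we certify optimality with an explicit vector field.

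**Related Literature.** For one indivisible good, Gresik and Satterthwaite (1989) bound the relative loss of the optimal mechanism by $O(n^{-2}\log n)$. Rustichini, Satterthwaite, and Williams (1994) obtain $O(n^{-2})$ for double auctions, Cripps and Swinkels (2006) obtain nearly this rate much more generally, and Satterthwaite and Williams (2002) show that no mechanism improves on it in the worst case. The closest precedent is Tatur (2005), who determines the tradeoff between deficit and inefficiency for one good and attains it with a transaction fee. Yoon (2008) proves that the Vickrey mechanism with participation fees is asymptotically efficient. Andreyanov and Sadzik (2021) obtain tight prior-free, ex post bounds for divisible exchange. Financing the Vickrey mechanism with fees is thus a known idea. To our knowledge, the dimension-dependent rates, their lower bounds, and the optimal multidimensional mechanism are new.

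Cramton, Gibbons, and Klemperer (1987) show that efficiency may be possible when agents can be on either side of the market; see also McAfee (1991), Lu and Robert (2001), and Segal and Whinston (2011, 2016). The test that compares the Vickrey deficit with the rents of worst-off types is due to Makowski and Mezzetti (1994), Krishna and Perry (1998), and Williams (1999). Our first result evaluates this test in large markets with many goods.

Fang and Norman (2006) obtain approximate efficiency by linking a growing number of independent decisions. We hold the number of goods fixed and allow dependence across them. Recent work shows that the second best achieves half of the first-best gains in bilateral trade (Liu, Qin, Ren, and Wang, 2026) and in multidimensional two-sided markets (Bergemann, Cai, Wang, Wu, and Xu, 2026). Those are worst-case guarantees and do not address convergence. Our use of indirect utilities follows Rochet and Choné (1998).

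**Roadmap.** Section 2 presents the market and determines when efficient pooling is possible. Section 3 derives the rates. Section 4 constructs the optimal mechanism, and Section 5 concludes.

## 2 Finite Market

Section 2.1 sets up the model, and Section 2.2 states the threshold for efficiency. Section 2.3 outlines the argument, which Appendix A gives in full.

### 2.1 Model

A designer serves a set $N$ of $n$ merchants. Each has an observable tag $k$ from a finite set $K$, and exactly $\beta_kn$ merchants have tag $k$, where $\beta_k>0$ is fixed. Limits are taken along the values of $n$ for which these numbers are integers. A merchant subscript $i$ on a primitive refers to his tag.

A merchant's *trade* $z\in\mathbb R^d$ lists the customers he gains or gives up in each segment, relative to his own audience. It lies in a compact convex set $\mathcal Z_k$ with $0$ in its interior. Trades are *feasible* if $\sum_iz_i\le0$.

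Each merchant privately knows his type $\theta\in\Theta_k\subset\mathbb R^{m_k}$, where $\Theta_k$ is compact and convex with nonempty interior. Types are independent across merchants and have continuous, strictly positive densities $f_k$. A merchant who trades $z$ and pays $t$ receives $v_k(z,\theta)-t$, where $v_k(0,\theta)=0$. The function $v_k$ is $C^2$ on a neighborhood of $\mathcal Z_k\times\Theta_k$, and $\nabla^2_{zz}v_k\preceq-\mu I$ for some $\mu>0$.

For instance, a merchant with audience $a$, click-through rates $\omega$, and value $V$ for a vector of clicks has $v=V(\omega\circ(a+z))-V(\omega\circ a)$, where $\circ$ is the coordinatewise product. His type may include $a$, $\omega$, and parameters of $V$.

At prices $p\in\mathbb R^d$, define his surplus and demand by
$$g_k(p,\theta):=\max_{z\in\mathcal Z_k}\{v_k(z,\theta)-p\cdot z\},\qquad \zeta_k(p,\theta):=-\nabla_pg_k(p,\theta).$$

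**Assumption 1 (Regular Equilibrium).** There is $p^*\in\mathbb R^d_{++}$ with $\sum_k\beta_k\mathbb E\,\zeta_k(p^*,\theta)=0$. For almost every $\theta$, $\zeta_k(\cdot,\theta)$ is $C^1$ near $p^*$. With $D_k(\theta):=-\nabla_p\zeta_k(p^*,\theta)$, the matrix $H:=\sum_k\beta_k\mathbb E D_k(\theta)$ is positive definite.

Let $b_k(\theta):=\nabla_zv_k(0,\theta)$ be the marginal values at the baseline. The *content types* are
$$S_k:=\{\theta\in\Theta_k:b_k(\theta)=p^*\}.$$
These are exactly the types with zero demand at $p^*$. For $s\in S_k$, we have $D_k(s)=-[\nabla^2_{zz}v_k(0,s)]^{-1}$.

**Assumption 2 (Rich Types).** For each $k$, the Jacobian of $b_k$ has rank $d$ at every point of $S_k$, and $S_k$ is the closure of $S_k\cap\operatorname{int}\Theta_k$. The set $S_k$ may be empty.

**Direct Mechanism.** A mechanism assigns feasible trades and integrable transfers to each profile of reports. It may be random and asymmetric. It is *admissible* if it is Bayesian incentive compatible, gives every type a nonnegative interim payoff, and raises expected revenue of at least $R_n$. Here $R_n$ is the platform's operating cost, with $0\le R_n=o(n)$. The case $R_n=0$ is the usual no-deficit constraint.

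**Designer's Problem.** Let $z^*$ be the feasible trades that maximize $\sum_iv_i$ at a given profile, and let $W$ be the maximum. The *loss* of a mechanism is
$$\mathcal L:=\mathbb E\Big[W-\sum_iv_i(z_i,\theta_i)\Big].$$
The mechanism is *efficient* if $\mathcal L=0$. Let $L_n$ be the infimum of $\mathcal L$ over admissible mechanisms. Since $\mathbb EW$ is of order $n$, the fraction of gains lost is of order $L_n/n$.

**Discussion of Assumptions.** Assumption 1 allows trade limits to bind. Assumption 2 says that, near a content type, the $d$ marginal values can vary in every direction. Audiences may be private, but every type must be able to make every trade in $\mathcal Z_k$. Strong concavity rules out the linear payoffs of Hoxha (2025), so our results complement his and do not contain them.

### 2.2 Efficient Pooling

Let $W_{-i}$ be the maximal surplus without merchant $i$. The Vickrey mechanism implements $z^*$ and gives him the payoff $W-W_{-i}$. Define its interim payoffs, their minimum, and its expected deficit by
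$$U_k^*(\theta):=\mathbb E[W-W_{-i}\mid\theta_i=\theta],\qquad u_k:=\min_{\Theta_k}U_k^*,\qquad B_n:=\mathbb E\Big[\sum_i(W-W_{-i})-W\Big].$$
The *shortfall* after charging the largest acceptable entry fees is
$$\Delta_n:=B_n+R_n-n\sum_k\beta_ku_k .$$

Write $\zeta_k$ for the random vector $\zeta_k(p^*,\theta)$, and set
$$M:=\sum_k\beta_k\mathbb E[\zeta_k\zeta_k^\top],\qquad \Omega:=H^{-1}\Big(\sum_k\beta_k\operatorname{Cov}(\zeta_k)\Big)H^{-1}.$$
The matrix $\Omega/n$ approximates the covariance of the market-clearing price. When every $S_k$ is nonempty, define
$$\kappa:=\frac12\operatorname{tr}(H^{-1}M)-\frac12\sum_k\beta_k\min_{s\in S_k}\operatorname{tr}\big(D_k(s)\Omega\big).$$

**Theorem 1 (Efficient Pooling).** *Suppose Assumptions 1 and 2 hold.*

*i) If some $S_k$ is empty, an efficient admissible mechanism exists for all large $n$.*

*ii) Otherwise, $\Delta_n=\kappa+R_n+o(1)$. An efficient admissible mechanism exists for all large $n$ if $\limsup(\kappa+R_n)<0$, and for no large $n$ if $\liminf(\kappa+R_n)>0$.*

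Part i) is the typical case when private information has fewer than $d$ dimensions, since content types then exist only by coincidence. In part ii), with a single tag,
$$\kappa=\tfrac12\max_{s\in S}\operatorname{tr}\big[(H-D(s))\Omega\big].$$
The index therefore compares the average price sensitivity $H$ with that of the least sensitive content type.

**Example 1 (Private Audiences).** There is one tag, $\mathcal Z=[-5,5]^d$, and
$$v(z,\theta)=\sum_{l=1}^d\nu_l\log(1+z_l/a_l).$$
The values $\nu_l$ and audiences $a_l$ are private, independent, and uniform on $[9,11]$. Then $p^*=(1,\dots,1)$, demand at $p^*$ is $\nu-a$, and $D=\operatorname{diag}(\nu)$. Hence $H=10I$ and $\Omega=I/150$. The content types have $\nu=a$, and the least sensitive one has $D=9I$. Thus $\kappa=d/300>0$, and no large market is efficient without a subsidy.

By contrast, take one tag with $v=\theta\cdot z-|z|^2/2$, an interior content type, and box limits that bind with positive probability at $p^*$. Then $H\preceq I=D(s)$ and $H\ne I$, so $\kappa<0$. This is the analogue of the possibility result of Cramton, Gibbons, and Klemperer (1987).

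### 2.3 Proof Overview

By payoff equivalence, efficiency is possible exactly when $\Delta_n\le0$. Outside an exponentially unlikely event, excess demand is nearly affine near $p^*$, with slope $-nH$. A merchant who trades $z$ then contributes about $z^\top H^{-1}z/(2n)$ to the Vickrey deficit, which gives the first term of $\kappa$. A content type $s$ earns about $\operatorname{tr}(D_k(s)\Omega)/(2n)$ from price fluctuations, which gives the second.

## 3 The Cost of Private Information

Section 3.1 states the rates and the mechanisms that attain them. Section 3.2 outlines the proof, and Appendix B contains the details.

### 3.1 Sharp Rates

For small $\varepsilon,\varphi>0$, define
$$\Lambda_d(\varepsilon):=\begin{cases}\varepsilon^2&d=1,\\ \varepsilon^2/\log(1/\varepsilon)&d=2,\\ \varepsilon^{1+d/2}&d\ge3,\end{cases}\qquad T(z):=\begin{cases}\varphi|z|&d=1,\\ \varphi\,\dfrac{\log_+(|z|/\sqrt\varphi)}{\log(1/\varphi)}&d=2,\\ \varphi\,\mathbf 1\{z\ne0\}&d\ge3,\end{cases}$$
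where $\log_+=\max\{\log,0\}$.

**Definition 1 (Tariff Mechanism).** The tariff mechanism with level $\varphi$ chooses trades to maximize $\sum_i[v_i(z_i,\theta_i)-T(z_i)]$ subject to $\sum_iz_i=0$, breaking ties measurably. Let $W^T$ be the maximum, and let $W^T_{-i}$ be the maximum without merchant $i$. He pays
$$t_i=T(z_i)+W^T_{-i}-\sum_{j\ne i}[v_j(z_j,\theta_j)-T(z_j)].$$

This is a Groves mechanism, so truth-telling is dominant. Since $T(0)=0$, the payoff $W^T-W^T_{-i}$ is nonnegative at every profile.

We write $x_n\asymp y_n$ if $x_n/y_n$ is eventually bounded away from zero and infinity.

**Theorem 2 (Sharp Rates).** *Suppose Assumptions 1 and 2 hold and every $S_k$ is nonempty. Let $\varepsilon_n:=(1+R_n)/n$.*

*i) If $\liminf(\kappa+R_n)>0$, then $L_n\asymp n\Lambda_d(\varepsilon_n)$.*

*ii) For any $\kappa$, there is a constant $A$ such that the tariff mechanism with $\varphi=A\varepsilon_n$ is admissible for all large $n$ and loses $O(n\Lambda_d(\varepsilon_n))$. Every admissible mechanism with dominant strategies and ex post participation loses at least a constant multiple of $n\Lambda_d(\varepsilon_n)$.*

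For a fixed operating cost with $\kappa+R>0$, the *total* loss is therefore of order $1/n$, $1/(n\log n)$, or $n^{-d/2}$. Letting $R_n$ grow traces the tradeoff between revenue and surplus near the first best. The tariff mechanism depends on the prior only through the number $A$.

**Example 1 (continued).** Let $R_n=0$. Preferences are additive and types are independent across segments, so the platform could run $d$ separate self-financing markets. Each has $\kappa=1/300$ and must lose order $1/n$. For $d\ge3$, a single market with a flat fee loses order $n^{-d/2}$. Combining the segments reduces the loss by a factor of order $n^{d/2-1}$.

### 3.2 Proof Overview

**Lower Bound.** Let $U_i$ be merchant $i$'s interim payoff in an admissible mechanism. We call $\tau_i:=U_i^*-U_i$ his *implicit tax*. The envelope theorem and strong concavity bound $\sum_i\mathbb E|\nabla\tau_i|^2$ by a multiple of the loss. In some tag, the mean tax must exceed $u_k$ by $\varepsilon=\Delta_n/n$. Participation keeps the tax well below this mean when marginal values are within order $\sqrt\varepsilon$ of those of a nearly worst-off content type. Such a dip forces $\mathbb E|\nabla\tau|^2$ to be at least of order $\Lambda_d(\varepsilon)$.

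**Upper Bound.** For $d\ge2$ the tariff is not convex, so we cannot rely on market-clearing prices. We instead bound the loss by a sum of individual terms that depend only on the efficient trades. We bound the Groves deficit by spreading a departing merchant's trade over many others.

## 4 Optimal Mechanism

Section 4.1 specializes the model to private values for each segment and states the solution. Section 4.2 sketches the proof, which is completed in Appendix C.

### 4.1 Shrinking Efficient Trades

Suppose now that tags reveal audiences and click-through rates, so that only the $d$ values are private.

**Assumption 3 (Private Segment Values).** For each $k$, $\Theta_k\subset\mathbb R^d$ and $v_k(z,\theta)=\theta\cdot z-\psi_k(z)$. The content type $s_k:=p^*+\nabla\psi_k(0)$ lies in the interior of $\Theta_k$. Efficient trades are bounded away from the boundary of $\mathcal Z_k$, uniformly over $n$ and type profiles.

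Write $D_k:=D_k(s_k)$. Define the expected efficient trade, the Vickrey rent above the minimum, and the concentration of types near $s_k$ by
$$Q_k^*(\theta):=\mathbb E[z_i^*\mid\theta_i=\theta],\qquad G_k:=U_k^*-u_k,\qquad w_k:=f_k(s_k)\operatorname{vol}\{x:\tfrac12x^\top D_kx\le1\}.$$

**Definition 2 (Shrinkage Mechanism).** Given $\pi>0$, let $\gamma_k:=(\pi/w_k)^{2/d}$. For merchant $i$ with tag $k$, set
$$\sigma_i:=\min\big\{1,(\gamma_k/G_k(\theta_i))^{d/2}\big\},\qquad y_i:=\sigma_iQ_k^*(\theta_i).$$
The shrinkage mechanism assigns
$$z_i=z_i^*-y_i+\frac1{n-1}\sum_{j\ne i}y_j .$$
Transfers follow the envelope formula and leave the worst-off type in each tag zero rent.

Let $\alpha_n:=d/(d-2)$ if $d\ge3$ and $\alpha_n:=\log(n/\Delta_n)$ if $d=2$. Define
$$\pi_n:=\left(\frac{\Delta_n}{n\,\alpha_n\sum_k\beta_kw_k^{-2/d}}\right)^{d/2}.$$

**Theorem 3 (Optimal Mechanism).** *Suppose $d\ge2$, Assumptions 1–3 hold, and $\liminf(\kappa+R_n)>0$. Then*
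$$L_n=(1+o(1))\,\frac{2d}{d+2}\,\Delta_n\pi_n .$$
*Admissible shrinkage mechanisms with $\pi=(1+o(1))\pi_n$ attain this loss. Up to a common vector of size $O(\pi_n)$ in expected trades, they divide each tag into*

*i) an exchange market, of share $(1+o(1))\pi_n$, whose types have $G_k\le\gamma_k$, make zero expected trades, and earn rents $O(\pi_n)$;*

*ii) a trading market, whose types have $G_k>\gamma_k$ and make their expected efficient trades scaled by $1-(\gamma_k/G_k)^{d/2}$.*

The exchange market has asymptotically the same share in every tag. Tags with few nearly content merchants bear higher charges, because the additional implicit tax on a typical merchant is about $\alpha_n\gamma_k$. The scaling factor resembles the estimator of James and Stein (1961). The change of behavior between two and three dimensions has the same source in potential theory as Stein's phenomenon (Brown, 1971).

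**Example 2 (Quadratic Returns).** Take one tag, $\theta$ uniform on $[1,2]^3$, $\psi(z)=|z|^2/2$, and $\mathcal Z$ the ball of radius $2$. Then $\kappa=0$. For a fixed operating cost $R>0$, the minimal total loss is asymptotically about $2.74\,R^{5/2}n^{-3/2}$.

### 4.2 Proof Sketch

Up to a small affine term, the mechanism gives interim payoffs $\chi_k(G_k(\theta))$ for a convex nondecreasing function $\chi_k$. These payoffs are convex in $\theta$, so incentive compatibility holds exactly. Revenue and loss reduce to one-dimensional integrals, because $G_k$ is nearly quadratic around its minimum. For the converse, we integrate the gradient of an arbitrary mechanism's implicit tax against a radial vector field. The divergence of this field is concentrated on the exchange market, where participation bounds the tax.

## 5 Conclusions

With rich private information, a finite platform may be unable to pool audiences efficiently, however large it is. The index $\kappa$ identifies when this happens. The resulting loss vanishes faster when there are more segments, and the appropriate charge changes from a spread to a flat fee.

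Our analysis has limits. It assumes independent types and strong concavity. Under general private information, we determine the order of the loss but not its constant. When $\kappa+R_n\to0$, the sign of $\Delta_n$ still decides whether efficiency is possible, but our expansion does not determine that sign.

# Appendix

Throughout, $n$ is large, and $c,C$ are positive constants that do not depend on $n$ or on the mechanism. Constants in $O(\delta)$ do not depend on $\delta$. An event has *high probability* if its complement has probability at most $e^{-cn}$. We write $\|x\|_D^2:=x^\top Dx$ and often suppress type arguments.

Strong concavity implies that $\zeta_k$ is $1/\mu$-Lipschitz in $p$ and that
$$|\zeta_k(p,\theta)|\le\frac{|b_k(\theta)-p|}{\mu},\qquad \frac\mu2|\zeta_k(p,\theta)|^2\le g_k(p,\theta)\le\frac{|b_k(\theta)-p|^2}{2\mu}.\tag{1}$$
It also implies that all feasible trades satisfy
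$$W-\sum_iv_i(z_i)\ge\frac\mu2\sum_i|z_i-z_i^*|^2.\tag{2}$$
Since $\Theta_k$ is convex and $f_k$ is bounded above and away from zero, Poincaré's inequality gives $\mathbb E(\tau-\mathbb E\tau)^2\le C\,\mathbb E|\nabla\tau|^2$ for every Lipschitz $\tau:\Theta_k\to\mathbb R$.

## A Proofs for Finite Market

### A.1 Implicit Taxes

**Lemma A.1.** *In any Bayesian incentive compatible mechanism, $\tau_i=U_i^*-U_i$ is Lipschitz, and almost everywhere*
$$\nabla\tau_i(\theta)=\mathbb E\big[\nabla_\theta v_i(z_i^*,\theta)-\nabla_\theta v_i(z_i,\theta)\mid\theta_i=\theta\big].\tag{3}$$
*Moreover, $\sum_i\mathbb E|\nabla\tau_i|^2\le C\mathcal L$, and expected revenue equals*
$$\sum_i\mathbb E\tau_i-B_n-\mathcal L.\tag{4}$$
*An efficient admissible mechanism exists if and only if $\Delta_n\le0$.*

*Proof.* The payoff $U_i$ is a maximum, over reports, of $C^1$ functions of the true type with uniformly bounded gradients. It is therefore Lipschitz. At interior points of differentiability, its gradient is that of the function indexed by the truthful report. The same holds for $U_i^*$, which gives (3).

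The integrand in (3) is at most $C|z_i-z_i^*|$ in norm, so Jensen's inequality and (2) give the gradient bound. Revenue is $\mathbb EW-\mathcal L-\sum_i\mathbb EU_i$, which equals (4).

If $\mathcal L=0$, each $\tau_i$ is constant, and participation bounds it by $u_k$. The revenue requirement then implies $\Delta_n\le0$. Conversely, if $\Delta_n\le0$, the Vickrey mechanism with entry fees $u_k$ is admissible. ∎

Let $\tau_k$ be the average of the functions $\tau_i$ over tag $k$. By Lemma A.1 and Jensen's inequality, every admissible mechanism satisfies
$$\tau_k\le U_k^*,\qquad \mathbb E|\nabla\tau_k|^2\le C\mathcal L/n,\qquad \sum_k\beta_k(\mathbb E\tau_k-u_k)\ge\Delta_n/n.\tag{5}$$

### A.2 Prices in Large Markets

For $J\subseteq N$, let $X_J(p):=\sum_{j\in J}\zeta_j(p)$ and $\Phi_J(p):=\sum_{j\in J}g_j(p)$, so that $\nabla\Phi_J=-X_J$. Let $h$ be the smallest eigenvalue of $H$, and let $\mathcal B$ be the closed ball of radius $r$ around $p^*$.

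**Lemma A.2.** *Fix $\delta\in(0,h/2)$ and any sufficiently small $r>0$. There are high-probability events $E_i$, depending only on $\theta_{-i}$, on which the following hold for every $\theta_i$ and for $J\in\{N,N\setminus\{i\}\}$.*

*(a) For $p,p'\in\mathcal B$, $\;|X_J(p)-X_J(p')+nH(p-p')|\le\delta n|p-p'|$.*

*(b) $X_J$ has a unique zero $p_J\in\mathcal B$. The efficient trades for $J$ are $\zeta_j(p_J)$, with surplus $\Phi_J(p_J)=\min\Phi_J$.*

*(c) $|p_N-p_{-i}|\le(C/n)\min\{|\zeta_i(p_N)|,|\zeta_i(p_{-i})|\}$.*

*(d) $(1-C/n)\,g_i(p_{-i})\le W-W_{-i}\le g_i(p_{-i})$.*

*Proof.* Let $\varpi_r(\theta)$ be the Lipschitz constant on $\mathcal B$ of $p\mapsto\zeta_k(p,\theta)+D_k(\theta)p$. It is at most $2/\mu$, and by Assumption 1 it tends to zero almost surely as $r\to0$. Take $r$ so small that $\mathcal B\subset\mathbb R^d_{++}$ and $\mathbb E\varpi_r\le\delta/8$ in every tag. Let $E_i$ be the event that
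$$\frac1n\sum_{j\ne i}\varpi_r(\theta_j)\le\frac\delta4,\qquad\Big\|\frac1n\sum_{j\ne i}D_j(\theta_j)-H\Big\|\le\frac\delta4,\qquad|X_{-i}(p^*)|\le\frac{hrn}{16}.$$
By Hoeffding's inequality, $E_i$ has high probability. Merchant $i$'s own demand is bounded and Lipschitz, so (a) holds for both sets $J$, and $|X_J(p^*)|\le hrn/8$.

By (a), for $p,p'\in\mathcal B$,
$$(X_J(p')-X_J(p))\cdot(p-p')\ge\tfrac12hn|p-p'|^2.\tag{6}$$
Hence $\nabla\Phi_J(p)\cdot(p-p^*)>0$ on the boundary of $\mathcal B$. The convex function $\Phi_J$ thus has an interior minimizer $p_J$, which is the unique zero of $X_J$ in $\mathcal B$. Since $p_J\ge0$, all feasible trades yield at most $\Phi_J(p_J)$, and the demands at $p_J$ attain this bound. This proves (b).

Part (c) follows from (6), using $X_{-i}(p_N)=-\zeta_i(p_N)$ and $X_N(p_{-i})=\zeta_i(p_{-i})$.

For (d), we have $W\le\Phi_N(p_{-i})=W_{-i}+g_i(p_{-i})$. Also,
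$$W-W_{-i}\ge g_i(p_N)\ge g_i(p_{-i})-|\zeta_i(p_{-i})|\,|p_N-p_{-i}|,$$
by convexity of $g_i$. Now apply (c) and (1). ∎

The event $E:=\bigcap_iE_i$ also has high probability. At every profile, $0\le W-W_{-i}\le Cn$. The complements of these events therefore contribute only exponentially small terms to expected surpluses and payoffs.

### A.3 Proof of Theorem 1

**Lemma A.3.** *$B_n\to\frac12\operatorname{tr}(H^{-1}M)$.*

*Proof.* Apply Lemma A.2 with $r\le\delta$. On $E$, we have $W=\sum_ig_i(p_N)$, so the realized deficit is
$$\sum_i[\Phi_{-i}(p_N)-\Phi_{-i}(p_{-i})].$$
Let $e:=p_N-p_{-i}=O(1/n)$. By (a), the $i$th term is $\frac n2\|e\|_H^2+O(\delta/n)$, and $\zeta_i(p_N)=nHe+O(\delta)$. Moreover, $\zeta_i(p_N)=\zeta_i(p^*)+O(\delta)$. The deficit is therefore
$$\frac1{2n}\sum_i\|\zeta_i(p^*)\|^2_{H^{-1}}+O(\delta).$$
Take expectations, let $n\to\infty$, and then let $\delta\to0$. ∎

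**Lemma A.4.** *(a) On any compact subset of $\Theta_k\setminus S_k$, $U_k^*\ge c$ for large $n$.*

*(b) For $s\in S_k$ and $\delta>0$, there is a neighborhood of $s$ in $\Theta_k$ on which, for large $n$,*
$$\Big|U_k^*(\theta)-\tfrac12\|x\|_D^2-\frac{\operatorname{tr}(D\Omega)}{2n}\Big|\le\delta\Big(|x|^2+\frac1n\Big),$$
*where $x:=b_k(\theta)-p^*$ and $D:=D_k(s)$.*

*Proof.* On the set in (a), $g_k(p,\theta)$ is bounded away from zero for $p\in\mathcal B$ if $r$ is small. Lemma A.2(d) gives the claim.

For (b), let $\xi:=H^{-1}X_{-i}(p^*)/n$. This vector is bounded, with $\mathbb E\xi=O(1/n)$ and $\operatorname{Cov}(\xi)=\Omega/n+O(n^{-2})$. On $E_i$, Lemma A.2(a) and (6) give
$$p_{-i}-p^*=\xi+O(\delta|\xi|).$$
If $r$ and the neighborhood are small, demand is close to zero by (1). A second-order expansion of $v_k(\cdot,\theta)$ at zero then gives, for $p\in\mathcal B$,
$$g_k(p,\theta)=(1+O(\delta))\tfrac12\|b_k(\theta)-p\|_D^2.$$
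Together with Lemma A.2(d), these estimates imply that, on $E_i$,
$$W-W_{-i}=\tfrac12\|x-\xi\|_D^2+O(\delta)(|x|^2+|\xi|^2).$$
Finally,
$$\mathbb E\|x-\xi\|_D^2=\|x\|_D^2+\operatorname{tr}(D\Omega)/n+O(|x|/n+n^{-2}),$$
and $|x|/n\le\delta|x|^2+1/(\delta n^2)$. Taking expectations and rescaling $\delta$ proves (b). ∎

*Proof of Theorem 1.* If some $S_k$ is empty, then $u_k\ge c$ by Lemma A.4(a). Since $B_n+R_n=o(n)$ and all $u_j\ge0$, we get $\Delta_n<0$ for large $n$.

Otherwise, cover the compact set $S_k$ by finitely many neighborhoods from Lemma A.4(b), with $\delta$ so small that $\frac12\|x\|_D^2\ge\delta|x|^2$. Apply Lemma A.4(a) to their complement. This bounds $nu_k$ from below, and evaluating $U_k^*$ at content types bounds it from above. Letting $\delta\to0$ gives
$$nu_k\to\tfrac12\min_{s\in S_k}\operatorname{tr}(D_k(s)\Omega).\tag{7}$$
With Lemma A.3, this yields $\Delta_n=\kappa+R_n+o(1)$. Lemma A.1 completes the proof. ∎

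## B Proofs for Sharp Rates

### B.1 A Capacity Inequality

Let $\operatorname{cap}(\rho)$ equal $1$ if $d=1$, $1/\log(1/\rho)$ if $d=2$, and $\rho^{d-2}$ if $d\ge3$. For any fixed $c>0$, we have $\varepsilon^2\operatorname{cap}(c\sqrt\varepsilon)\asymp\Lambda_d(\varepsilon)$ as $\varepsilon\to0$.

**Lemma B.1.** *Let $s\in S_k$ be interior to $\Theta_k$, and let $V$ be a neighborhood of $s$. There are $c,r_0>0$ with the following property. Suppose $|p-p^*|\le r_0$, $0<\rho\le r_0/2$, and $e>0$. If $\tau$ is Lipschitz and*
$$\tau\le\mathbb E\tau-e\quad\text{on }\{\theta\in V:|b_k(\theta)-p|\le\rho\},$$
*then $\mathbb E|\nabla\tau|^2\ge c\,e^2\operatorname{cap}(\rho)$.*

*Proof.* By Assumption 2, $b_k$ extends to a $C^1$ coordinate system $(x,y)=(b_k(\theta),y(\theta))$ near $s$, inside $V\cap\operatorname{int}\Theta_k$. Choose $r_0<1$ so that its range contains $\{|x-p^*|\le2r_0\}\times Y$. Here $Y$ is a closed ball, or a point if $m_k=d$.

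Let $I:=\mathbb E|\nabla\tau|^2$, and let $a(t)$ be the average of $\tau-\mathbb E\tau$ over $\{|x-p|=t\}\times Y$. Then $a(\rho)\le-e$. Jensen's inequality in polar coordinates gives
$$\int_0^{r_0}a'(t)^2t^{d-1}dt\le CI.$$
Poincaré's inequality gives some $t_1\in[r_0/2,r_0]$ with $|a(t_1)|\le C\sqrt I$. By Cauchy–Schwarz,
$$e\le|a(t_1)|+\int_\rho^{t_1}|a'(t)|\,dt\le C\sqrt I\Big[1+\Big(\int_\rho^{r_0}t^{1-d}dt\Big)^{1/2}\Big]\le C\sqrt{I/\operatorname{cap}(\rho)}.\qquad∎$$

### B.2 Lower Bounds in Theorem 2

**Bayesian Mechanisms.** Suppose $\liminf(\kappa+R_n)>0$. By Theorem 1, $\Delta_n\ge a_0>0$ for large $n$, and $\varepsilon:=\Delta_n/n\asymp\varepsilon_n$.

By Assumption 2, each tag has an interior content type $s$ at which $\frac12\operatorname{tr}(D_k(s)\Omega)$ is within $a_0/8$ of its minimum over $S_k$. By Lemma A.4(b) and (7), on a fixed neighborhood $V$ of $s$,
$$U_k^*(\theta)\le u_k+\frac{a_0}{4n}+C|b_k(\theta)-p^*|^2.$$
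Hence $U_k^*\le u_k+\varepsilon/2$ at all $\theta\in V$ with $|b_k(\theta)-p^*|\le c\sqrt\varepsilon$.

By (5), any admissible mechanism has a tag with $\mathbb E\tau_k\ge u_k+\varepsilon$. In that tag, $\tau_k\le U_k^*\le\mathbb E\tau_k-\varepsilon/2$ on the set just described. Lemma B.1 and (5) give $\mathcal L\ge cn\Lambda_d(\varepsilon)$.

**Dominant Strategies and Ex Post Participation.** Assumption 2 implies $M\ne0$, so $\varepsilon:=(B_n+R_n)/n\asymp\varepsilon_n$ by Lemma A.3.

Define $\tau_i$ now as $W-W_{-i}$ minus merchant $i$'s ex post payoff, averaged over any randomization. Applying the proof of Lemma A.1 at each fixed $\theta_{-i}$ gives $\sum_i\mathbb E|\nabla_{\theta_i}\tau_i|^2\le C\mathcal L$. Let $e_i:=\mathbb E[\tau_i\mid\theta_{-i}]$. Participation gives $e_i\le Cn$, and (4) gives $\sum_i\mathbb Ee_i\ge n\varepsilon$. Therefore
$$\sum_i\mathbb E\big[e_i\mathbf 1\{E_i,\ e_i\ge\varepsilon/2\}\big]\ge n\varepsilon/4.\tag{8}$$

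On $E_i$, participation, Lemma A.2(d), and (1) give $\tau_i\le\varepsilon/4$ whenever $|b_i(\theta_i)-p_{-i}|\le\sqrt{\mu\varepsilon/2}$. If also $e_i\ge\varepsilon/2$, apply Lemma B.1 with $p=p_{-i}$ and $e=e_i/2$, having chosen $r\le r_0$. This yields
$$\mathbb E\big[|\nabla_{\theta_i}\tau_i|^2\mid\theta_{-i}\big]\ge c\,e_i\Lambda_d(\varepsilon)/\varepsilon .$$
Summing and using (8) gives $\mathcal L\ge cn\Lambda_d(\varepsilon)$.

### B.3 Upper Bound in Theorem 2

Let $z$ denote the trades of the tariff mechanism with $\varphi=A\varepsilon_n\to0$. Note that $0\le T\le C\varphi$ on every $\mathcal Z_k$.

**Small Trades Are Rare.** For sufficiently small $r$, we claim that
$$\mathbb P(E_i,\ |z_i^*|\le t)\le Ct^d\quad\text{for all }t>0.\tag{9}$$
It suffices to consider small $t$. By Lemma A.2(c), $|z_i^*|\le t$ implies $|\zeta_i(p_{-i})|\le2t$. This demand is interior, so its first-order condition gives $|b_i(\theta_i)-p_{-i}|\le Ct$.

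By Assumption 2 and compactness, the types with $b_k(\theta)$ near $p^*$ are covered by finitely many charts in which $b_k$ is a coordinate projection. Thus $\mathbb P(|b_k(\theta)-p|\le Ct)\le C't^d$, uniformly over $p\in\mathcal B$. Since $p_{-i}$ and $E_i$ depend only on $\theta_{-i}$, (9) follows.

**Loss.** On $E$, the efficient trades sum to zero and are available to the tariff mechanism. By this fact and (2), the realized loss $\ell:=W-\sum_iv_i(z_i)$ satisfies
$$\frac\mu2\sum_i|z_i-z_i^*|^2\le\ell\le\sum_i[T(z_i^*)-T(z_i)]\le Cn\varphi.\tag{10}$$
Write $\ell=2\ell-\ell$. Using the upper bound for the first term and the lower bound for the second gives $\ell\le\sum_i\Psi(z_i^*)$, where
$$\Psi(x):=\sup_{x'\in\mathbb R^d}\Big\{2T(x)-2T(x')-\frac\mu2|x-x'|^2\Big\}.$$

If $d=1$, then $\Psi\le2\varphi^2/\mu$.

If $d\ge3$, then $\Psi(x)\le2\varphi\mathbf 1\{|x|^2\le4\varphi/\mu\}$. By (9), $\mathbb E[\Psi(z_i^*)\mathbf 1_E]\le C\varphi^{1+d/2}$.

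If $d=2$, write $\Lambda:=\log(1/\varphi)$. For $|x|\le\sqrt\varphi$, we have $\Psi(x)=0$. For larger $x$, we have $T(x)\le|x|^2/\Lambda$, so points with $|x-x'|\ge|x|/2$ contribute nothing positive once $\Lambda\ge16/\mu$. At all other points,
$$T(x)-T(x')\le\frac{2\varphi|x-x'|}{\Lambda|x|}.$$
Maximizing over $|x-x'|$ gives $\Psi(x)\le8\varphi^2/(\mu\Lambda^2|x|^2)$. By (9), each of the $O(\Lambda)$ dyadic shells beyond radius $\sqrt\varphi$ contributes $O(\varphi^2/\Lambda^2)$ to the expectation. Hence $\mathbb E[\Psi(z_i^*)\mathbf 1_E]\le C\varphi^2/\Lambda$.

In all three cases, $\mathcal L\le Cn\Lambda_d(\varphi)+Cne^{-cn}=O(n\Lambda_d(\varepsilon_n))$.

**Revenue.** The function $\zeta_k(p^*,\cdot)$ is continuous on the connected set $\Theta_k$. It vanishes on $S_k$ but not everywhere. We can therefore fix $\rho>0$ such that every $\mathcal Z_k$ contains the ball of radius $5\rho$ and $|\zeta_k(p^*,\theta)|\in(2\rho,3\rho)$ with positive probability. With high probability, at least $c_1n$ merchants have demands in this range.

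Take $r\le\mu\rho/2$, so that $|z_j^*-\zeta_j(p^*)|\le\rho/2$ on $E$. By (10), at most $Cn\varphi$ merchants have $|z_j-z_j^*|>\rho/2$. Thus, with high probability, the set
$$J:=\{j:\rho\le|z_j|\le4\rho\}$$
has at least $c_1n/2$ members.

On $\{\rho/2\le|x|\le5\rho\}$, the tariff is $C^2$, has uniformly bounded second derivatives, and is at least $c\varphi$. Optimality with respect to pairwise exchanges implies that $\nabla(v_j-T)(z_j)$ equals a common vector $\lambda$ for all $j\in J$.

Remove any merchant $i$ and divide his trade equally among $J\setminus\{i\}$. Each recipient's trade changes by $O(1/n)$, so the result is feasible. By Taylor's theorem,
$$W^T_{-i}\ge\sum_{j\ne i}[v_j(z_j)-T(z_j)]+\lambda\cdot z_i-C/n.$$
Hence $t_i\ge T(z_i)+\lambda\cdot z_i-C/n$. Since the trades sum to zero, $\sum_it_i\ge cn\varphi-C$ with high probability.

At every profile, $\sum_it_i\ge-Cn^2$. Expected revenue is therefore at least $cA(1+R_n)-C$, where the constants do not depend on $A$ once $n$ is large. This exceeds $R_n$ for a sufficiently large $A$. Together with Appendix B.2, this proves Theorem 2. ∎

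## C Proofs for Optimal Mechanism

Write $\varepsilon:=\Delta_n/n$. We consider shares $\pi\asymp\pi_n$, for which $\gamma_k\asymp\varepsilon/\alpha_n$ and $\pi=o(\varepsilon)$. At $\pi=\pi_n$,
$$\alpha_n\sum_k\beta_k\gamma_k=\varepsilon.\tag{11}$$

### C.1 Rents Near the Worst-Off Type

Under Assumption 3, $W$ is convex in $\theta_i$ with gradient $z_i^*$. Hence $U_k^*$ is convex and $C^1$, with gradient $Q_k^*$. Let $\hat\theta_k$ minimize it, and define
$$q_k(\theta):=\tfrac12\|\theta-\hat\theta_k\|_{D_k}^2 .$$
By Lemma A.4(a) and (7), $\hat\theta_k\to s_k$. In particular, $\hat\theta_k$ is interior and $Q_k^*(\hat\theta_k)=0$.

**Lemma C.1.** *Fix a small $\delta>0$. For all sufficiently small $t_0>0$ and large $n$, the ellipsoid $\{q_k\le t_0\}$ lies in $\Theta_k$. On it,*
$$|Q_k^*(\theta)-D_k(\theta-\hat\theta_k)|\le\delta|\theta-\hat\theta_k|,\qquad G_k=(1+O(\delta))q_k,\qquad f_k=(1+O(\delta))f_k(s_k).$$
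*Outside it, $G_k\ge t_0/2$.*

*Proof.* For every $\theta_{-i}$, strong concavity implies that $z_i^*$ is $1/\mu$-Lipschitz in $\theta_i$. On $E_i$, we have $X_{-i}(p_N)=-z_i^*$, so (6) shows that $p_N$ is $(C/n)$-Lipschitz in $\theta_i$.

For $\theta_i$ near $s_k$ and small $r$, the first-order condition is $z_i^*=(\nabla\psi_k)^{-1}(\theta_i-p_N)$. The inverse map is $C^1$, with derivative $D_k$ at $s_k-p^*$. Thus, on $E_i$ and for $\theta,\theta'$ near $s_k$,
$$|z_i^*(\theta)-z_i^*(\theta')-D_k(\theta-\theta')|\le\tfrac\delta2|\theta-\theta'|.$$
Take expectations, using the Lipschitz bound off $E_i$, and set $\theta'=\hat\theta_k$. This gives the first estimate. Integration gives the second, and continuity gives the third. The bound outside the ellipsoid follows from convexity. ∎

We have $f_k(s_k)\operatorname{vol}\{q_k\le t\}=w_kt^{d/2}$. Direct integration gives, for fixed $t_0$,
$$\int_0^{t_0}t\min\{1,(\gamma_k/t)^d\}\,d(w_kt^{d/2})=(1+o(1))\frac{2d}{d+2}\,\alpha_n\gamma_k\pi.\tag{12}$$
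Indeed, for $d\ge3$ the integral over $(0,\infty)$ is $2d^2\gamma_k\pi/(d^2-4)$. For $d=2$, the left side of (12) is $\gamma_k\pi[\frac12+\log(t_0/\gamma_k)]$.

### C.2 The Shrinkage Mechanism

Fix $\eta>0$ and set $\pi=(1+\eta)\pi_n$.

**Feasibility.** Lemma C.1 gives $|y_i|\le C\sigma_i\sqrt{G_k}$. Integrating against $d(w_kt^{d/2})$ on the ellipsoid, and using $\sigma_i=O(\pi)$ outside it, yields
$$\sup|y_i|=O(\sqrt{\gamma_k}),\qquad\mathbb E|y_i|=O(\pi),\qquad\mathbb E|y_i|^2=O(\varepsilon\pi).$$
The adjustments $z_i-z_i^*$ sum to zero and vanish uniformly. By Assumption 3, the trades are feasible for large $n$.

Let $\bar y_i:=\sum_{j\ne i}y_j/(n-1)$ and $\bar m_k:=\mathbb E\bar y_i=O(\pi)$. By independence,
$$\mathbb E|\bar y_i|^2=O(\pi^2+\varepsilon\pi/n)=o(\varepsilon\pi).$$

**Incentives and Participation.** Define the convex nondecreasing function
$$\chi_k(t):=\int_0^t\big(1-(\gamma_k/x)^{d/2}\big)_+dx .$$
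A merchant's expected trade is $Q_k:=(1-\sigma_i)Q_k^*+\bar m_k$. This is the gradient of the convex function
$$U_k(\theta):=\chi_k(G_k(\theta))+\bar m_k\cdot\theta+\text{constant},$$
where we choose the constant so that $\min U_k=0$. Charge a merchant who reports $\theta$ the amount
$$\theta\cdot Q_k(\theta)-\mathbb E[\psi_k(z_i)\mid\theta_i=\theta]-U_k(\theta).$$
Type $\theta$ who reports $\theta'$ then obtains $U_k(\theta')+Q_k(\theta')\cdot(\theta-\theta')\le U_k(\theta)$. Incentive compatibility and participation therefore hold exactly. Moreover, $U_k=\chi_k(G_k)+O(\pi)$.

**Loss.** Define
$$\mathcal D_i:=\psi_i(z_i)-\psi_i(z_i^*)-\nabla\psi_i(z_i^*)\cdot(z_i-z_i^*)\ge0 .$$
Efficient trades are interior, so all merchants have the same marginal values at $z^*$. Since the adjustments sum to zero, $\mathcal L=\sum_i\mathbb E\mathcal D_i$.

If $q_k(\theta_i)\le t_0$ and $E_i$ holds, then $z_i$ and $z_i^*$ are close to zero. For small $t_0$ and $r$, it follows that
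$$\mathcal D_i\le(1+\delta)\tfrac12\|y_i-\bar y_i\|^2_{D_k^{-1}}.$$
In all other cases, $\mathcal D_i\le C|y_i-\bar y_i|^2$. These cases contribute $o(\varepsilon\pi)$, because $|y_i|=O(\pi)$ outside the ellipsoid and $E_i$ has high probability. The terms involving $\bar y_i$ contribute $o(\varepsilon\pi)$ by Cauchy–Schwarz.

On the ellipsoid, Lemma C.1 gives
$$\tfrac12\|y_i\|^2_{D_k^{-1}}=(1+O(\delta))\,q_k\min\{1,(\gamma_k/q_k)^d\}.$$
Using (11) and (12) and letting $\delta\to0$, we obtain
$$\mathcal L\le(1+o(1))(1+\eta)^{1+2/d}\frac{2d}{d+2}\Delta_n\pi_n.\tag{13}$$

**Revenue.** We have $G_k-\chi_k(G_k)\le\gamma_k$ when $G_k\le\gamma_k$. Otherwise,
$$G_k-\chi_k(G_k)=\begin{cases}\gamma_k\big[1+\log(G_k/\gamma_k)\big]&d=2,\\[2pt] \gamma_k\big[\frac d{d-2}-\frac2{d-2}(\gamma_k/G_k)^{d/2-1}\big]&d\ge3.\end{cases}$$
The function $G_k$ is uniformly bounded, and Lemma C.1 gives $\mathbb P(G_k\le t)\le Ct^{d/2}$. In particular, $\mathbb E|\log G_k|\le C$. In both cases, therefore,
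$$\mathbb E[G_k-\chi_k(G_k)]=(1+o(1))\alpha_n\gamma_k .$$
The implicit tax is $u_k+G_k-\chi_k(G_k)+O(\pi)$. By (4), (11), and (13), revenue minus $R_n$ equals
$$(1+\eta)^{2/d}\Delta_n-\Delta_n+o(\Delta_n),$$
which is positive for large $n$. The mechanism is thus admissible.

Letting $\eta\to0$ sufficiently slowly gives the upper bound in Theorem 3. The descriptions of the two markets follow from the formulas for $Q_k$ and $U_k$ and from Lemma C.1.

### C.3 Optimality

Set $\pi=\pi_n$ and take any admissible mechanism. We may assume $\mathcal L\le n\varepsilon\pi\cdot 2d/(d+2)$, since otherwise the lower bound holds. Then (5) and Poincaré's inequality give
$$\mathbb E(\tau_k-\mathbb E\tau_k)^2\le C\varepsilon\pi=o(\varepsilon^2).\tag{14}$$

**A Pointwise Bound.** Since $z^*$ is optimal and $z$ is feasible, the first-order condition at $z^*$ gives $\mathcal L\ge\sum_i\mathbb E\mathcal D_i$. For any vector $\lambda$, strong convexity gives
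$$\mathcal D_i\ge\lambda\cdot(z_i^*-z_i)-|\lambda|^2/(2\mu).$$
If $z_i^*$ and $\lambda$ are sufficiently small, the last term can be replaced by $(1+\delta)\frac12\|\lambda\|_{D_k}^2$. Indeed, $\lambda\cdot(z_i^*-z_i)-\mathcal D_i$ is negative unless $|z_i-z_i^*|\le2|\lambda|/\mu$, and on that ball $\nabla^2\psi_k\succeq D_k^{-1}/(1+\delta)$.

Use the sharper bound on $E_i$ and the weaker one off $E_i$. By (3), for almost every $\theta$ with $q_k(\theta)\le t_0$ and all small $\lambda$,
$$\mathbb E[\mathcal D_i\mid\theta_i=\theta]\ge\lambda\cdot\nabla\tau_i(\theta)-(1+2\delta)\tfrac12\|\lambda\|_{D_k}^2.\tag{15}$$

**The Certificate.** Let $a_k(t)$ be the average of $\tau_k-u_k$ over $\{q_k=t\}$, taken uniformly in the coordinates $D_k^{1/2}(\theta-\hat\theta_k)$. Participation and Lemma C.1 give $a_k(t)\le(1+O(\delta))t$ for $t\le t_0$. By (14), there is $t_k\in[t_0/2,t_0]$ with
$$a_k(t_k)=\mathbb E\tau_k-u_k+o(\varepsilon).$$
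Define
$$\lambda_k(\theta):=\frac{f_k(s_k)}{f_k(\theta)}\min\big\{1,(\gamma_k/q_k(\theta))^{d/2}\big\}(\theta-\hat\theta_k)\,\mathbf 1\{q_k(\theta)\le t_k\}.$$
This field is uniformly $O(\sqrt{\gamma_k})$, so (15) applies with $\lambda=\lambda_k(\theta)$.

For almost every $t$, the average of $\nabla\tau_k\cdot(\theta-\hat\theta_k)$ over $\{q_k=t\}$ is $2ta_k'(t)$. Polar coordinates and integration by parts give
$$\begin{aligned}\mathbb E[\lambda_k\cdot\nabla\tau_k]&=d\int_0^{t_k}\min\{w_kt^{d/2},\pi\}\,a_k'(t)\,dt\\&=d\Big[\pi a_k(t_k)-\int_0^{\gamma_k}a_k(t)\,d(w_kt^{d/2})\Big]\\&\ge d\,\pi\Big[\mathbb E\tau_k-u_k-o(\varepsilon)-(1+O(\delta))\frac{d}{d+2}\gamma_k\Big].\end{aligned}$$
By (12),
$$\tfrac12\mathbb E\|\lambda_k\|^2_{D_k}\le(1+O(\delta)+o(1))\frac{2d}{d+2}\alpha_n\gamma_k\pi .$$

Integrate (15), sum over merchants, and use (5) and (11). We obtain, uniformly over the mechanisms under consideration,
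$$\frac{\mathcal L}{n\varepsilon\pi}\ge d-\frac{d^2}{(d+2)\alpha_n}-\frac{2d}{d+2}-O(\delta)-o(1).$$
For $d\ge3$, we have $\alpha_n=d/(d-2)$, and the first three terms sum to $2d/(d+2)$. For $d=2$, we have $\alpha_n\to\infty$, and their sum tends to $1=2d/(d+2)$. Letting $\delta\to0$ gives
$$L_n\ge(1-o(1))\frac{2d}{d+2}\Delta_n\pi_n,$$
which completes the proof of Theorem 3. ∎
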